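\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}
\newcommand{\IG}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[The Golomb space of a polynomial ring]{The Golomb space of $K[X]$ determines $K$ in positive characteristic, but not in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em Golomb space} of an integral domain is the set of its nonzero elements with the topology generated by the cosets $x+I$, where $I$ is a nonzero ideal coprime with $x$. Spirito asked whether the Golomb space of the polynomial ring $K[X]$ determines the field $K$, and proved that it does when $K$ is algebraic over a finite field. We show that the answer is affirmative for every field of positive characteristic, and for a class of fields of characteristic zero containing $\IQ$, $\mathbb R$ and $\mathbb C$. In general the answer is negative: there are infinitely many pairwise non-isomorphic countable fields of characteristic zero whose polynomial rings have homeomorphic Golomb spaces.
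\end{abstract}

\maketitle

Brown \cite{Brown} and Golomb \cite{Golomb} used the arithmetic progressions with coprime parameters to define a connected Hausdorff topology on the positive integers. Their definition makes sense in any integral domain $R$ which is not a field, see \cite{KP}, \cite{CLP}. The {\em Golomb space} $\IG(R)$ is the set $R^\bullet=R\setminus\{0\}$ with the topology generated by the cosets $x+I$, where $I$ is a nonzero proper ideal and $xR+I=R$.

On the positive integers, topologies of this kind retain all of the arithmetic. The Golomb topology admits no nontrivial homeomorphism \cite{BSpT}, and Banakh, Stelmakh and Turek \cite{BStT} proved the same for the coarser Kirch topology. Their method, recently extended by Meng \cite{Meng}, reads divisibility off the order between the filters generated by intersections of closed neighborhoods.

Clark, Lebowitz-Lockard and Pollack \cite{CLP} raised the question of how far $\IG(R)$ determines $R$. Spirito \cite{S2} singled out the case of polynomial rings: {\em if $\IG(K[X])$ and $\IG(L[X])$ are homeomorphic, must the fields $K$ and $L$ be isomorphic?} In \cite{S2} and \cite[Theorem 2.7]{S3} he proved that they must if $K$ is algebraic over a finite field. He also showed that the topology detects several properties of $K$, such as having characteristic zero. Finally, he proved \cite[Theorem 3.9]{S3} that all self-homeomorphisms of $\IG(K[X])$ come from units and ring automorphisms if $K$ is infinite, has positive characteristic, and the irreducible polynomials are dense in $\IG(K[X])$.

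In this paper we settle Spirito's problem. Call a finite field extension $k/K$ {\em Kummer-trivial} if the group $k^\times/K^\times$ is uniquely divisible.

\begin{theorem}\label{t:yes}
Let $K$ be either a field of positive characteristic, or a field of characteristic zero with no Kummer-trivial extension other than $K$. If $L$ is a field and $h:\IG(L[X])\to\IG(K[X])$ is a homeomorphism, then $L\cong K$. If, in addition, $K$ is not algebraic over a finite field, then $h(x)=u\Phi(x)$ for some $u\in K^\times$ and some ring isomorphism $\Phi:L[X]\to K[X]$.
\end{theorem}

In characteristic zero the hypothesis holds for algebraically closed, real closed, $p$-adic and Hilbertian fields, and so for all finitely generated fields (Lemma~\ref{l:examples}). It cannot be omitted.

\begin{theorem}\label{t:no}
There is an infinite family $(K_t)_{t\in J}$ of pairwise non-isomorphic countable fields of characteristic zero such that the spaces $\IG(K_t[X])$ are all homeomorphic. Moreover, the groups $K_t^\times$ are all isomorphic, and every group isomorphism $K_s^\times\to K_t^\times$ extends to a homeomorphism $\IG(K_s[X])\to\IG(K_t[X])$.
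\end{theorem}

Taking $s=t$ and the automorphism $c\mapsto c^{-1}$, we also obtain a self-homeomorphism which does not come from a unit and a ring automorphism. We do not know an exact description of the fields of characteristic zero that are determined by $\IG(K[X])$.

The proofs occupy 18 lemmas. In Section~\ref{s:filters} the superconnecting filters of \cite{BStT} reduce a homeomorphism to data at individual primes. In Section~\ref{s:yes} superconnectedness and Hilbert's irreducibility theorem force it to be multiplicative, and it turns out to be additive as soon as it preserves linear polynomials. In Section~\ref{s:no} we construct fields over which linear polynomials cannot be recognized.

\section{Four classical results of Field Arithmetic}

Our reference for this section is \cite{FJ}. A field $F$ is {\em Hilbertian} if any finitely many separable irreducible polynomials in $F(T_1,\dots,T_s)[Y]$ remain irreducible at a Zariski dense set of points $t\in F^s$. In this case the Galois group of a separable polynomial is also preserved at a Zariski dense set of points. For polynomials over a finite separable extension of $F$, the points $t$ can still be taken in $F^s$. See \cite[Chapters 12, 13, 16]{FJ} for these facts and the next theorem.

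\begin{theorem}[Hilbert]\label{Hilbert}
Every infinite finitely generated field is Hilbertian. Every alternating group $\Alt_d$ is a Galois group over $\IQ$.
\end{theorem}

A profinite group is {\em projective} if each of its homomorphisms to a finite group $B$ lifts along every epimorphism $B'\to B$ of finite groups. Homomorphisms and cocycles of profinite groups are always continuous. The second result is \cite[\S22.6]{FJ}.

\begin{theorem}[Universal Frattini cover]\label{Frattini}
For every finite group $B$ there is an epimorphism $\tilde B\to B$ such that $\tilde B$ is a projective profinite group and no proper closed subgroup of $\tilde B$ maps onto $B$.
\end{theorem}

A field is {\em pseudo algebraically closed} (PAC) if every geometrically integral variety over it has a rational point. The third result is \cite[Theorem 23.1.1]{FJ}.

\begin{theorem}[Lubotzky--van den Dries]\label{LvdD}
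Let $E/C$ be a Galois extension and $G$ be a projective profinite group admitting an epimorphism onto $\Gal(E/C)$. Then $C$ has a PAC extension $F$, linearly disjoint from $E$ over $C$, whose absolute Galois group is isomorphic to $G$.
\end{theorem}

The fourth comes from model theory, see \cite[\S7.7 and \S11.3]{FJ}.

\begin{theorem}[\L o\'s, Keisler]\label{Los}
Let $F^*$ be the ultrapower of a field $F$ by a free ultrafilter on $\IN$. Then $F^*$ is an elementary extension of $F$, and it is PAC if $F$ is. Every countable family of subsets of $(F^*)^n$ which are definable with parameters and have the finite intersection property has a common point.
\end{theorem}

Both main theorems use the following lemma. Statements of this type appear in \cite{BS} and \cite{BBR}.

\begin{lemma}\label{l:family}
Let $F$ be an algebraically closed field, $f,M\in F[X]$ be coprime with $M\ne0$, and $d\ge\deg M+3$. Let $W$ be the affine space of monic polynomials of degree $d$ congruent to $f$ modulo $M$. The generic member of $W$ is separable, and its Galois group over $F(W)$ is $3$-transitive. If $F$ has characteristic zero and $d\ge\deg M+4$, then this group is $\Sym_d$.
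\end{lemma}

\begin{proof}
Put $s=\dim W=d-\deg M$. No member of $W$ vanishes at a root of $M$. By Hermite interpolation, prescribing roots at other points, with total multiplicity $m\le s$, defines an affine subspace of codimension $m$. So the members with a multiple root form a set of dimension $s-1$, and the generic member is separable. The variety of tuples $(g,x_1,x_2,x_3)$, where $g\in W$ and the $x_i$ are distinct roots of $g$, is a bundle of affine spaces over an open subset of $\mathbb A^3$. It is irreducible, which gives $3$-transitivity.

Let $s\ge4$ and let the characteristic be zero. The members with a triple root or two multiple roots form a set of dimension at most $s-2$. Hence some $g\in W$ has one double root $x_0$ and $d-2$ simple roots. Since $M(x_0)\ne0$, the polynomial $g+\varepsilon M$ has $d-2$ roots in $F((\varepsilon))$ and two roots $x_0\pm c\sqrt\varepsilon+\cdots$ with $c\ne0$. So the Galois group contains a transposition. Being $2$-transitive, it equals $\Sym_d$.
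\end{proof}

\section{The superconnecting filters of a polynomial ring}\label{s:filters}

Let $K$ be a field and $R=K[X]$. We write $\Pi(K)$ for the set of monic irreducible polynomials, and $\Pi_x$ for the set of those dividing $x\in R^\bullet$. The cosets $x+MR$ with $M$ nonconstant and coprime with $x$ form a neighborhood base at $x$. Multiplication by any $a\in R^\bullet$ is a continuous self-map of $\IG(R)$. The following formula is \cite[Lemma 15]{CLP}.

\begin{lemma}\label{l:closure}
If $x$ is coprime with $M=\prod_i p_i^{e_i}$, where $p_i\in\Pi(K)$ are distinct and $e_i\ge1$, then
$$\overline{x+MR}=R^\bullet\cap\bigcap_i\big(p_iR\cup(x+p_i^{e_i}R)\big).$$
\end{lemma}

\begin{proof}
A point $z$ lies in the closure if and only if $z\equiv x\bmod\gcd(M,M')$ for every $M'$ coprime with $z$. This means that $z\equiv x\bmod p_i^{e_i}$ whenever $p_i\nmid z$.
\end{proof}

Thus the closures of finitely many nonempty open sets have in common all nonzero elements of some nonzero ideal. So $\IG(R)$ is {\em superconnected}, and in particular connected. As in \cite{BStT}, let $\F_\infty$ be the filter generated by the closures of nonempty open sets. For a finite set $E\subseteq R^\bullet$, let $\F_E$ be the filter generated by the closures of the neighborhoods of points of $E$. A homeomorphism $h$ carries $\F_\infty$ to $\F_\infty$ and $\F_E$ to $\F_{h[E]}$.

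\begin{lemma}\label{l:filters}
Let $x,y\in R^\bullet$ be distinct and $p\in\Pi(K)$.
\begin{enumerate}
\item $(pR)^\bullet\in\F_{\{x,y\}}$ if and only if $p\nmid xy$.
\item $\F_{\{x,y\}}=\F_\infty$ if and only if $x,y\in K^\times$.
\item If $u\in K^\times\setminus\{x,y\}$, then $\F_{\{u,x\}}\subseteq\F_{\{u,y\}}$ if and only if $\Pi_y\subseteq\Pi_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $p\nmid xy$ and $p^e\nmid x-y$, then $(pR)^\bullet=\overline{x+p^eR}\cap\overline{y+p^eR}$. Now let $p\mid x$, and take basic neighborhoods $x+M_1R$ and $y+M_2R$. Then $p\nmid M_1$. Choose $z\notin pR$ which is divisible by all the other irreducible factors of $M_1M_2$ and is congruent to $y$ modulo the largest power of $p$ dividing $M_2$. This $z$ lies in the closures of both neighborhoods.

2. By Lemma~\ref{l:closure} and (1), the filter $\F_\infty$ is generated by the sets $(pR)^\bullet$, $p\in\Pi(K)$. Apply (1) again.

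3. The ``only if'' part follows from (1). The filter $\F_{\{u,x\}}$ is generated by the sets $(pR)^\bullet$ with $p\nmid x$ and the closures of the neighborhoods of $u$. If $\Pi_y\subseteq\Pi_x$, all these sets belong to $\F_{\{u,y\}}$.
\end{proof}

The next proposition is due to Clark, Lebowitz-Lockard and Pollack \cite{CLP} for units, and to Spirito \cite{S1} for the rest, following \cite{BMT}. We derive it from the filters.

\begin{proposition}\label{p:local}
Let $K$ be an infinite field and $L$ be a field. A bijection $h:L[X]^\bullet\to K[X]^\bullet$ is a homeomorphism of Golomb spaces if and only if there is a bijection $\pi:\Pi(L)\to\Pi(K)$ such that
\begin{enumerate}
\item $\Pi_{h(x)}=\pi[\Pi_x]$ for all $x$, and in particular $h[L^\times]=K^\times$;
\item for every $p\in\Pi(L)$, the map $h:L[X]\setminus(p)\to K[X]\setminus(\pi(p))$ is a homeomorphism for the $p$-adic and $\pi(p)$-adic topologies.
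\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are sufficient because the Golomb topology is generated by the cosets $x+(p^e)$ with $p\nmid x$.

Let $h$ be a homeomorphism. Lemma~\ref{l:filters}(2), applied first to $h^{-1}$ and then to $h$, gives $h[L^\times]=K^\times$. By Lemma~\ref{l:filters}(3), the rule $\Pi_x\mapsto\Pi_{h(x)}$ is an order isomorphism between the families of finite subsets of $\Pi(L)$ and $\Pi(K)$. It is therefore induced by a bijection $\pi$.

For (2) it suffices to show that, in a polynomial ring $R$, the clopen sets of the subspace $R\setminus pR$ of $\IG(R)$ generate the $p$-adic topology. The cosets $x+p^eR$ with $p\nmid x$ are such sets. Conversely, let $C$ be clopen in $R\setminus pR$ and let $x+p^eM_1R\subseteq C$ be a basic open set with $e\ge1$ and $p\nmid M_1$. Suppose that some $y\in x+p^eR$ is not in $C$. Then a basic neighborhood $y+p^{e'}M_2R$, with $e'\ge e$ and $p\nmid M_2$, misses $C$. Any multiple of $M_1M_2$ in $y+p^{e'}R$ lies in the closures of both neighborhoods and outside $pR$, which is impossible. Hence $x+p^eR\subseteq C$.
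\end{proof}

In characteristic zero we use the following notation. For an irreducible $p\in K[X]$, fix a root $\theta_p$ and put $k_p=K(\theta_p)$. The substitution $X=\theta_p+T$ identifies the $p$-adic completion of $K[X]$ with $k_p[[T]]$. Let
$$A_p=k_p[[T]]^\times\quad\mbox{and}\quad U_p^N=1+T^Nk_p[[T]]\quad(N\ge1).$$
Then $A_p=k_p^\times\times U_p^1$ with $k_p^\times$ discrete. The logarithm identifies $U_p^N$ with the additive group $T^Nk_p[[T]]$, so $U_p^N$ is uniquely divisible.

\section{Proof of Theorem~\ref{t:yes}}\label{s:yes}

For fields algebraic over a finite field, Theorem~\ref{t:yes} is Spirito's result \cite[Theorem 2.7]{S3} quoted above. So in Lemmas~\ref{l:two}--\ref{l:end} we assume that $K$ is not algebraic over a finite field. Then every finite subset of $K$ lies in an infinite finitely generated subfield. Such a subfield is Hilbertian and contains only finitely many roots of unity.

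Our first lemma is a case of N\'eron's specialization argument \cite[\S11.1]{Serre}.

\begin{lemma}\label{l:two}
For every finite set $\Sigma\subset\Pi(K)$ there are distinct $b_0,b_1\in K$, which are not roots of members of $\Sigma$, such that every element of the group generated by $K^\times\cup\Sigma$ is determined by its values at $b_0$ and $b_1$.
\end{lemma}

\begin{proof}
Let $K_0\subseteq K$ be an infinite finitely generated field containing the coefficients of all $p\in\Sigma$, and let $b_0\in K_0$ be a root of none of them. Take a prime $\ell$, different from the characteristic, such that $K_0^\times$ has no element of order $\ell$. For every nonzero $a\in\{0,\dots,\ell-1\}^\Sigma$ the polynomial $Y^\ell-\prod_p(p(T)/p(b_0))^{a_p}$ is irreducible over $K_0(T)$. So there is $b_1\in K_0\setminus\{b_0\}$ for which the elements $p(b_1)/p(b_0)$ are nonzero and independent modulo $\ell$-th powers. Since $K_0^\times$ has no $\ell$-torsion, they are multiplicatively independent. Hence the ratio of the two values of $c\prod_p p^{a_p}$ determines the exponents, and either value then determines $c$.
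\end{proof}

\begin{lemma}\label{l:maps}
Let $\varphi$ be a continuous self-map of $\IG(K[X])$. Suppose that there is a finite set $\Delta\subset\Pi(K)$ with $\Pi_{\varphi(x)}\subseteq\Pi_x\cup\Delta$ for all $x$. Then there is an integer $e$ such that $\varphi(x)=\varphi(1)x^e$ for all $x$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by $K^\times\cup\Delta$. Fix $x$ and apply Lemma~\ref{l:two} to $\Sigma=\Pi_x\cup\Delta$. Neither $x$ nor $\varphi(x)$ vanishes at $b_0$ or $b_1$. So $x$ has a basic neighborhood $O_x=x+MK[X]$ such that $y(b_i)=x(b_i)$ and $\varphi(y)(b_i)=\varphi(x)(b_i)$ for all $y\in O_x$ and $i=0,1$. By the choice of $b_0,b_1$,
\begin{equation}\label{e:transfer}
\mbox{if $y\in O_x$ and $\varphi(y)=\delta y^e$ with $\delta\in\Gamma$, $e\in\IZ$, then $\varphi(x)=\delta x^e$.}
\end{equation}

We now find such a $y$. Let $K_0\subseteq K$ be an infinite finitely generated field containing $b_0,b_1$ and the coefficients of $x$, $\varphi(x)$, $M$ and the members of $\Delta$. By Lemma~\ref{l:family} and Theorem~\ref{Hilbert}, the set $O_x$ contains a monic separable $y\in K_0[X]$ of degree $d\ge4$ whose Galois group over $K_0$ is $3$-transitive on its roots $\beta_1,\dots,\beta_d$. By hypothesis, $\varphi(y)=\delta\prod_j(X-\beta_j)^{e_j}$ with $\delta\in\Gamma$ and $e_j\in\IZ$. The elements $u_j=(b_1-\beta_j)/(b_0-\beta_j)$ are distinct, and the Galois group permutes them as it permutes the $\beta_j$. Dividing the value of $\varphi(y)$ at $b_1$ by its value at $b_0$, we get $\prod_ju_j^{e_j}\in K_0^\times$.

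The vectors $a\in\IZ^d$ with $\prod_ju_j^{a_j}\in K_0^\times$ span a Galois invariant subspace of $\IQ^d$ which contains the constant vectors. By $2$-transitivity, the quotient of $\IQ^d$ by the constant vectors is an irreducible representation. So if the $e_j$ are not all equal, the subspace is $\IQ^d$, and $u_1^m\in K_0$ for some $m\ge1$. Then $u_2/u_1$ is a root of unity, and its conjugate $u_3/u_1$ is a power of it. An automorphism fixing $u_1$ and $u_2$ must then fix $u_3$, contrary to $3$-transitivity. Thus $\varphi(y)=\delta y^e$, and \eqref{e:transfer} gives $\varphi(x)=\delta x^e$.

So every $x$ admits a pair $(\delta,e)\in\Gamma\times\IZ$ with $\varphi(x)=\delta x^e$. The pair is unique when $x$ belongs to the set $S=\{x:\Pi_x\not\subseteq\Delta\}$, and in this case it is constant on $O_x\cap S$ by \eqref{e:transfer}. The set $S$ is dense and meets every nonzero ideal. Given $x_1,x_2\in S$, Lemma~\ref{l:closure} yields a point $x_3\in S\cap\overline{O_{x_1}}\cap\overline{O_{x_2}}$. Then $O_{x_3}\cap O_{x_i}\cap S\neq\emptyset$ for $i=1,2$, so $x_1$ and $x_2$ have the same pair. Hence one pair $(\delta,e)$ serves all of $S$. By \eqref{e:transfer} and the density of $S$ it serves every $x$, and $\delta=\varphi(1)$.
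\end{proof}

Now fix a homeomorphism $h:\IG(L[X])\to\IG(K[X])$, and let $\pi$ be given by Proposition~\ref{p:local}. After dividing by the unit $h(1)$ we may assume that $h(1)=1$. The idea of conjugating an algebraic self-map by $h$ is taken from \cite{BMT} and \cite{S3}.

\begin{lemma}\label{l:mult}
The map $h$ is an isomorphism of multiplicative monoids.
\end{lemma}

\begin{proof}
For $a\in L[X]^\bullet$, the map $z\mapsto h(a\,h^{-1}(z))$ satisfies the hypothesis of Lemma~\ref{l:maps} with $\Delta=\pi[\Pi_a]$. Hence $h(ax)=h(a)h(x)^{e(a)}$ for all $x$, with some integer $e(a)$. Exchanging $a$ and $x$, we get $h(x)^{e(a)-1}=h(a)^{e(x)-1}$. Choose $x$ with $\Pi_x\not\subseteq\Pi_a$. Then $\Pi_{h(x)}\not\subseteq\Pi_{h(a)}$, which forces $e(a)=1$.
\end{proof}

In particular, $L$ is infinite and $h$ preserves irreducibility. We shall also use the following remark. If $h$ maps $1+(p^N)$ into $1+(\pi(p)^{N'})$, then it induces a homomorphism
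$$(L[X]/(p^N))^\times\to(K[X]/(\pi(p)^{N'}))^\times.$$
Indeed, two representatives of a class can be moved into $1+(p^N)$ by multiplying them by the same polynomial.

With multiplicativity at hand, positive characteristic is handled by the argument of \cite[\S3]{S3}; compare \cite{Uchida}.

\begin{lemma}\label{l:charp}
If one of the fields $K,L$ has characteristic $\ell>0$, then $h$ extends to a ring isomorphism.
\end{lemma}

\begin{proof}
Suppose that $L$ has characteristic $\ell$ and $K$ does not. The sequence $(1+X)^{\ell^n}$ tends to $1$ in the $X$-adic topology. So $y^{\ell^n}\to1$ in the $q$-adic topology, where $y=h(1+X)$ is nonconstant and $q=\pi(X)$. But for $z\in1+(q)$ the polynomials $z^\ell-1$ and $z-1$ have the same $q$-adic valuation, a contradiction. The same argument applies to $h^{-1}$, so both fields have characteristic $\ell$.

Now $x\in1+(p)$ if and only if $x^{\ell^n}\to1$ in the $p$-adic topology. Hence $h[1+(p)]=1+(\pi(p))$, and $h$ induces an isomorphism between the multiplicative groups of the residue fields. This isomorphism maps $L^\times$ onto $K^\times$, so $\pi$ preserves linear polynomials. Write $h(X-a)=c_a(X-\rho(a))$, and let $\sigma:L\to K$ be the restriction of $h$ to $L^\times$, extended by $\sigma(0)=0$. We have
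\begin{equation}\label{e:values}
h(f)(\rho(b))=\sigma(f(b))\quad\mbox{for all $f\in L[X]^\bullet$ and $b\in L$.}
\end{equation}
In particular, $\sigma(b-a)=c_a(\rho(b)-\rho(a))$. Since $\sigma(-1)=-1$, exchanging $a$ and $b$ shows that $c_a=c$ does not depend on $a$. Then $\sigma(b-a)=\sigma(b)-\sigma(a)$, so $\sigma$ is a field isomorphism. Let $\Phi$ be the ring isomorphism extending $\sigma$ with $\Phi(X)=c(X-\rho(0))$. By \eqref{e:values}, the polynomials $h(f)$ and $\Phi(f)$ agree at the infinitely many points $\rho(b)$. So they are equal.
\end{proof}

In the next three lemmas $K$ and $L$ have characteristic zero, and $K$ has no Kummer-trivial extension other than $K$. By Proposition~\ref{p:local} and the remark above, $h$ extends for each $p\in\Pi(L)$ to an isomorphism of topological groups $A_p\to A_{\pi(p)}$.

\begin{lemma}\label{l:linear}
The map $h$ sends linear polynomials to linear polynomials.
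\end{lemma}

\begin{proof}
Let $p$ be linear and $q=\pi(p)$. Then
$$U_p^1\cong A_p/L^\times\cong A_q/K^\times\cong(k_q^\times/K^\times)\times U_q^1.$$
So $k_q^\times/K^\times$ is uniquely divisible, and $k_q=K$.
\end{proof}

Write $h(X-a)=c_a(X-\rho(a))$, where $\rho:L\to K$ is injective. Composing $h$ with an affine substitution in $K[X]$, we may assume that $\rho(0)=0$ and $\rho(1)=1$.

For fixed $b\in L$ and $f\in A_{X-b}$, expand $f'/f=\sum_{j\ge1}\gamma_j(f)(X-b)^{j-1}$. The homomorphism $(\gamma_1,\dots,\gamma_n):A_{X-b}\to L^n$ is surjective and has kernel $L^\times U_{X-b}^{n+1}$. For $a\ne b$ we have
\begin{equation}\label{e:gamma}
\gamma_j(X-a)=-(a-b)^{-j}.
\end{equation}

\begin{lemma}\label{l:embedding}
The map $\rho$ is an embedding of fields.
\end{lemma}

\begin{proof}
Fix $b\in L$. The map $f\mapsto h(f)'(\rho(b))/h(f)(\rho(b))$ is a homomorphism from $A_{X-b}$ to the discrete group $K$. It is continuous and trivial on $L^\times$, so it factors through $(\gamma_1,\dots,\gamma_n)$ for some $n$. By \eqref{e:gamma}, there are additive maps $\lambda_1,\dots,\lambda_n:L\to K$, depending on $b$, such that
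\begin{equation}\label{e:key}
\frac1{\rho(a)-\rho(b)}=\sum_{j=1}^n\lambda_j\big((a-b)^{-j}\big)\quad\mbox{for all $a\ne b$.}
\end{equation}

Take $a_0\in L$ and $c\in L^\times$, and put $r(s)=\rho(a_0+sc)$ for $s\in\IQ$. Additive maps are $\IQ$-linear. So by \eqref{e:key}, for every $s_0\in\IQ$ there is a nonzero polynomial $P_{s_0}$ over $K$ without constant term such that
$$r(s)-r(s_0)=\frac1{P_{s_0}(1/(s-s_0))}\quad\mbox{for all $s\in\IQ\setminus\{s_0\}$.}$$
It follows that $r$ is given on $\IQ$ by a nonconstant rational function over $K$ with a pole at infinity. It also follows that $s_0$ is the only zero of $r-r(s_0)$ on the projective line over $\bar K$. Choosing for $s_0$ a point which is not critical, we see that $r$ has degree one. Hence $r$ is a linear polynomial. Thus $\rho$ preserves midpoints, and it is additive because $\rho(0)=0$.

Now use \eqref{e:key} with $b=0$ and with $a/m$ in place of $a$. This gives $m/\rho(a)=\sum_jm^j\lambda_j(a^{-j})$ for all $m\in\IN$, whence $1/\rho(a)=\lambda_1(1/a)$. As in Hua's theorem, apply $\lambda_1$ to the identity
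$$\frac1{a-a^2}=\frac1a+\frac1{1-a}\qquad(a\ne0,1).$$
We obtain $\rho(a-a^2)=\rho(a)-\rho(a)^2$. So $\rho$ preserves squares, and therefore products.
\end{proof}

\begin{lemma}\label{l:end}
The map $h$ extends to a ring isomorphism.
\end{lemma}

\begin{proof}
Identify $L$ with the subfield $\rho[L]$ of $K$, and fix $b\in L$. The vectors $(t,t^2,\dots,t^n)$, $t\in L$, generate the additive group $L^n$. Indeed, the $j$-fold difference with steps $t,1,\dots,1$ gives a vector whose first $j$ coordinates are $0,\dots,0,j!\,t$. By \eqref{e:gamma}, the constants and the polynomials $X-a$, $a\ne b$, generate a dense subgroup of $A_{X-b}$.

The continuous homomorphism $f\mapsto h(f)/f$ from $A_{X-b}$ to $K[[X-b]]^\times$ maps this subgroup into the closed subgroup $K^\times$. So it takes all its values in $K^\times$. Since $b$ is arbitrary, $h(f)=\chi(f)f$ with $\chi(f)\in K^\times$ for every $f\in L[X]^\bullet$.

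If $f(b)\ne0$, then all $g$ in some neighborhood of $f$ satisfy $g(b)=f(b)$ and $h(g)(b)=h(f)(b)$. Hence $\chi$ is locally constant on the connected space $\IG(L[X])$, and $\chi=\chi(1)=1$. So $h$ is the inclusion map. Being surjective, it is a ring isomorphism.
\end{proof}

Lemmas~\ref{l:charp} and \ref{l:end} prove Theorem~\ref{t:yes}, since a ring isomorphism $L[X]\to K[X]$ maps $L$ onto $K$. It remains to justify the examples given after its statement.

\begin{lemma}\label{l:examples}
Let $K$ be a field of characteristic zero which is algebraically closed, real closed, Hilbertian, or a finite extension of some $\IQ_\ell$. Then no finite extension $k\ne K$ is Kummer-trivial.
\end{lemma}

\begin{proof}
An algebraically closed field has no such extension. If $K$ is real closed, then $\sqrt{-1}$ has order two in $k^\times/K^\times$. If $K$ is $\ell$-adic, then $k^\times/K^\times$ is a nontrivial profinite group and so is not divisible.

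Let $K$ be Hilbertian, $k=K(\theta)$, and let $p$ be the minimal polynomial of $\theta$, of degree $d\ge2$. The function $g(T)=(T-\theta)^d/p(T)$ has a simple pole, so it is not a square in $k(T)$. Hence $g(t)$ is not a square in $k$ for some $t\in K$. If $t-\theta=cy^2$ with $c\in K^\times$ and $y\in k^\times$, then $g(t)=(y^d/\Nm_{k/K}(y))^2$. So the class of $t-\theta$ in $k^\times/K^\times$ is not a square.
\end{proof}

\section{Proof of Theorem~\ref{t:no}}\label{s:no}

In this section all fields have characteristic zero. We call $K$ {\em radically closed} if it contains all roots of unity and $K^\times$ is divisible. For a finite extension $k$ of such a field put
$$D(k)=\bigcap_{m\ge1}(k^\times)^m\quad\mbox{and}\quad\Lambda(k)=k^\times/D(k),$$
and denote by $[c]$ the class of $c\in k^\times$ in $\Lambda(k)$. The group $D(k)$ contains $K^\times$. It is divisible: if $y^n\in D(k)$, then for every $m$ the element $y$ is an $m$-th power times a root of unity, hence an $m$-th power. This also shows that $\Lambda(k)$ is torsion-free.

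Let $\C$ be a class of abelian groups. We say that a countable radically closed field $K$ is {\em $\C$-rich} if the following two conditions hold.
\begin{itemize}
\item[(R1)] For every finite extension $k/K$, the group $\Lambda(k)$ is isomorphic to a member of $\C$.
\item[(R2)] Let $q_1,\dots,q_n\in K[X]$ be pairwise coprime irreducible polynomials, $f\in K[X]$ be coprime with them, $N\ge1$, and $\lambda_1,\dots,\lambda_n\in\Lambda\in\C$. Then there are an irreducible $q\equiv f\bmod(q_1\cdots q_n)^N$ and an isomorphism $\iota:\Lambda\to\Lambda(k_q)$ with $\iota(\lambda_i)=[q_i(\theta_q)]$ for all $i$.
\end{itemize}
Condition (R2) is a form of Dirichlet's theorem which also prescribes the old primes modulo the new one. We first show that all $\C$-rich fields give the same Golomb space. Then we construct infinitely many of them for a single class $\C$.

\begin{lemma}\label{l:indep}
Let $p,p_1,\dots,p_n\in K[X]$ be pairwise coprime irreducible polynomials and $N>\sum_j\deg p_j$. If $\prod_jp_j^{a_j}\in k_p^\times U_p^N$ with $a_j\in\IZ$, then all $a_j$ are zero.
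\end{lemma}

\begin{proof}
The logarithmic derivative $\sum_ja_jp_j'/p_j$ vanishes at $\theta_p$ to order at least $N-1$, while its numerator has degree less than $N-1$. So it is zero, and then so are its residues $a_j$.
\end{proof}

\begin{lemma}\label{l:newpair}
Let $K,L$ be countable radically closed fields and $\sigma:K^\times\to L^\times$ be a group isomorphism. Let $p,p_1,\dots,p_n\in K[X]$ and $q,q_1,\dots,q_n\in L[X]$ be two lists of pairwise coprime irreducible polynomials. Suppose that an isomorphism $\iota:\Lambda(k_p)\to\Lambda(k_q)$ sends $[p_j(\theta_p)]$ to $[q_j(\theta_q)]$ for all $j$. Then $\sigma$ extends to an isomorphism of topological groups $\psi:A_p\to A_q$ with $\psi(p_j)=q_j$ for all $j$.
\end{lemma}

\begin{proof}
Take $N\ge2$ larger than $\sum_j\deg p_j$ and $\sum_j\deg q_j$. Divisible subgroups are direct factors, so $k_p^\times\cong K^\times\times D'\times\Lambda(k_p)$, where $D'\cong D(k_p)/K^\times$ is a $\IQ$-vector space. The logarithm gives $U_p^1\cong k_p^{N-1}\times U_p^N$. Therefore
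$$A_p\cong Z_p\times B_p\times\Lambda(k_p),\quad\mbox{where }Z_p=K^\times\times U_p^N\mbox{ and }B_p=D'\times k_p^{N-1}.$$
The last two factors are discrete and $Z_p$ is divisible. Since $k_p$ is countable and contains all roots of unity, both $k_p$ and $B_p$ have countably infinite dimension over $\IQ$. Decompose $A_q$ in the same way, and write
$$p_j=(z_j,b_j,[p_j(\theta_p)]),\qquad q_j=(z_j',b_j',[q_j(\theta_q)]).$$

By Lemma~\ref{l:indep}, the $b_j$ are linearly independent over $\IQ$, and so are the $b_j'$. Choose a linear isomorphism $\alpha:B_p\to B_q$ with $\alpha(b_j)=b_j'$. Since $U_p^N\cong k_p^{\IN}\cong k_q^{\IN}\cong U_q^N$ as topological groups, $\sigma$ extends to a topological isomorphism $\psi_0:Z_p\to Z_q$. Since $Z_q$ is divisible, there is a homomorphism $\varepsilon:B_p\to Z_q$ with $\varepsilon(b_j)=z_j'/\psi_0(z_j)$. The map $\psi(z,b,\lambda)=(\psi_0(z)\varepsilon(b),\alpha(b),\iota(\lambda))$ has the required properties.
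\end{proof}

\begin{lemma}\label{l:bf}
If $K$ and $L$ are $\C$-rich, then every group isomorphism $\sigma:K^\times\to L^\times$ extends to a homeomorphism $\IG(K[X])\to\IG(L[X])$.
\end{lemma}

\begin{proof}
We use a back-and-forth construction, starting from empty data. After $n$ steps we shall have:
\begin{itemize}
\item lists $p_1,\dots,p_n\in K[X]$ and $q_1,\dots,q_n\in L[X]$ of pairwise coprime irreducible polynomials, not necessarily monic;
\item topological isomorphisms $\psi_i:A_{p_i}\to A_{q_i}$ extending $\sigma$, with $\psi_i(p_j)=q_j$ for $j\ne i$;
\item for each $i\le n$, finitely many {\em recorded} pairs $(V,V')$ of open subgroups with $\psi_i[V]=V'$.
\end{itemize}
The maps $\psi_i$ change from step to step, but the polynomials and the recorded pairs are kept.

Let $p\in K[X]$ be irreducible and coprime with $p_1,\dots,p_n$. We show how to add it to the list. By Lemma~\ref{l:indep}, for each $i\le n$ there is a homomorphism $A_{p_i}\to\IQ$ with open kernel which vanishes on $K^\times$ and on the $p_j$, $j\ne i$, and takes the value $1$ at $p$. Let $\chi_i:A_{q_i}\to\IQ$ be its composition with $\psi_i^{-1}$. Choose $N$ so large that, for each $i$, the group $U_{q_i}^N$ lies in $\ker\chi_i$ and in all recorded subgroups of $A_{q_i}$. By the Chinese Remainder Theorem, (R1) for $K$, and (R2) for $L$, there are an irreducible $q\in L[X]$ and an isomorphism $\iota:\Lambda(k_p)\to\Lambda(k_q)$ such that
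$$w_i:=q/\psi_i(p)\in U_{q_i}^N\quad\mbox{and}\quad\iota([p_i(\theta_p)])=[q_i(\theta_q)]\quad\mbox{for all $i\le n$.}$$
In particular, $q$ is coprime with $q_1,\dots,q_n$.

Define $\tau_i(x)=xw_i^{\chi_i(x)}$ for $x\in A_{q_i}$, taking rational powers in $U_{q_i}^N$. This is a topological automorphism of $A_{q_i}$, with inverse $x\mapsto xw_i^{-\chi_i(x)}$. It fixes $L^\times$ and the $q_j$, $j\ne i$, preserves every recorded subgroup, and sends $\psi_i(p)$ to $q$. Replace $\psi_i$ by $\tau_i\circ\psi_i$, put $p_{n+1}=p$ and $q_{n+1}=q$, and take $\psi_{n+1}$ from Lemma~\ref{l:newpair}. Finally, for every $i\le n+1$, record the pair whose first member is $U_{p_i}^{n+1}$ and the pair whose second member is $U_{q_i}^{n+1}$.

By symmetry, we can equally add a prescribed irreducible polynomial of $L[X]$. Alternating the two kinds of steps, we arrange that $(p_i)$ and $(q_i)$ list all irreducible polynomials up to units. Then
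$$h\Big(c\prod_jp_j^{a_j}\Big)=\sigma(c)\prod_jq_j^{a_j}$$
defines a bijection $K[X]^\bullet\to L[X]^\bullet$ satisfying condition (1) of Proposition~\ref{p:local}. If $x,y\notin(p_i)$, then $h(x)=\psi_i(x)$ and $h(y)=\psi_i(y)$ at all sufficiently late steps. So for every pair $(V,V')$ recorded for $i$, we have $x/y\in V$ if and only if $h(x)/h(y)\in V'$. The recorded subgroups form neighborhood bases of $1$ in $A_{p_i}$ and $A_{q_i}$. This gives condition (2).
\end{proof}

We turn to the construction of rich fields. The next lemma refines Bary-Soroker's Dirichlet theorem for PAC fields \cite{BS}. The bound on $d$ does not depend on $m$, which will be essential.

\begin{lemma}\label{l:dirichlet}
Let $F$ be a radically closed PAC field, $q_1,\dots,q_n\in F[X]$ be pairwise coprime irreducible polynomials, $M=(q_1\cdots q_n)^N$ with $N\ge1$, and $f\in F[X]$ be coprime with $M$. Let $k/F$ be an extension of finite degree $d\ge\deg M+6$, let $c_1,\dots,c_n\in k^\times$, and $m\ge1$. Then $k/F$ has a primitive element $\beta$ whose minimal polynomial is congruent to $f$ modulo $M$ and which satisfies $q_i(\beta)\in c_i(k^\times)^m$ for all $i$.
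\end{lemma}

\begin{proof}
Let $V$ be the variety over $\bar F$ of tuples $(\beta_1,\dots,\beta_d)$ with distinct entries and $\prod_j(X-\beta_j)\equiv f\bmod M$. It is an \'etale $\Sym_d$-cover of the separable locus in the space $W$ of Lemma~\ref{l:family}. By that lemma, $V$ is smooth and irreducible. Let $E$ be its function field.

First we show that, for $j<d$, the functions $\beta_j,\beta_d$ are algebraically independent and $\bar F(\beta_j,\beta_d)$ is algebraically closed in $E$. Consider the fiber of $(\beta_j,\beta_d):V\to\mathbb A^2$ over the generic point $(x,y)$, extended to an algebraic closure of $\bar F(x,y)$. It is an open subset of a variety of the same kind as $V$, with $d-2$ in place of $d$ and the class of $f/((X-x)(X-y))$ modulo $M$ in place of $f$. It is nonempty because vanishing at $x$ or $y$ is a proper closed condition, and it is irreducible by Lemma~\ref{l:family}. This proves the assertion.

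Next we show that the $n(d-1)$ functions $q_i(\beta_j)$, $j<d$, are independent in $E^\times/(E^\times)^\ell$ for every prime $\ell$. Suppose that $\prod_{i,\,j<d}q_i(\beta_j)^{a_{ij}}$ is an $\ell$-th power. Fix $j<d$ and divide this product by its image under the transposition $(j\;d)$. We find that $\prod_i(q_i(\beta_j)/q_i(\beta_d))^{a_{ij}}$ is an $\ell$-th power in $E$, hence in the rational function field $\bar F(\beta_j,\beta_d)$. Therefore $\ell\mid a_{ij}$ for all $i$. By Kummer theory, adjoining $m$-th roots of these functions gives an extension of $E$ of degree $m^{n(d-1)}$.

On $V$ the product $\prod_{j\le d}q_i(\beta_j)$ is a constant $r_i\in F^\times$. Indeed, up to sign and a power of the leading coefficient of $q_i$, it is the product of the values of $f$ at the roots of $q_i$. Since $F^\times$ is divisible, there is $w_i\in F^\times$ with $w_i^m\Nm_{k/F}(c_i)=r_i$. Using a basis of $k/F$, define a variety $Y$ over $F$ by the following conditions on $(\beta,y_1,\dots,y_n)\in k^{n+1}$: the characteristic polynomial of $\beta$ is separable and congruent to $f$ modulo $M$, and
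$$c_iy_i^m=q_i(\beta),\qquad\Nm_{k/F}(y_i)=w_i\qquad(i\le n).$$

Over $\bar F$, the $d$ embeddings of $k$ provide coordinates $\beta_j$, $y_{ij}$ and constants $c_{ij}$. In these coordinates the conditions become $(\beta_1,\dots,\beta_d)\in V$, $c_{ij}y_{ij}^m=q_i(\beta_j)$ and $\prod_jy_{ij}=w_i$. The last equation determines $y_{id}$, and the equation $c_{id}y_{id}^m=q_i(\beta_d)$ then follows from the others. So $Y_{\bar F}$ is the \'etale cover of $V$ obtained by extracting $m$-th roots of the nowhere vanishing functions $q_i(\beta_j)/c_{ij}$, $j<d$. By the previous paragraph it is integral. Since $F$ is PAC, $Y$ has an $F$-point, and this point gives $\beta$.
\end{proof}

To obtain (R2) from Lemma~\ref{l:dirichlet}, we need each group $\Lambda(k)$ to occur for extensions of arbitrarily large degree. We arrange this through the absolute Galois group. Put $J=\{9,13,17,\dots\}$. For a profinite group $H$ and a prime $\ell$, let $r_\ell(H)=\dim_{\IF_\ell}\Hom(H,\IF_\ell)$.

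\begin{lemma}\label{l:group}
There is a projective profinite group $G$ such that
\begin{enumerate}
\item $G$ has no nontrivial finite abelian quotient, and has finitely many open subgroups of each index;
\item $G$ maps onto $\Alt_d$ for every $d\in J$;
\item for every open subgroup $H$ of $G$ the numbers $r_\ell(H)$ are finite, and there are open subgroups $H'$ of arbitrarily large index with $r_\ell(H')=r_\ell(H)$ for all primes $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\in J$, let $G_d\to\Alt_d$ be given by Theorem~\ref{Frattini}. A proper open normal subgroup of $G_d$ has trivial image in the simple group $\Alt_d$. So every nontrivial finite quotient of $G_d$ maps onto $\Alt_d$. In particular, $G_d$ has no nontrivial finite abelian quotient, and acts trivially on every set with fewer than $d$ points.

For $\nu\in\{3,5\}$, the $(d-1)/(\nu-1)$ cycles
$$(1,\dots,\nu),\ (\nu,\dots,2\nu-1),\ \dots,\ (d-\nu+1,\dots,d)$$
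generate $\Alt_d$. To see this, note that the group they generate is transitive, and that the orbits of its normal subgroup generated by $3$-cycles are blocks. The commutator of the first two generators is a $3$-cycle, and each generator fixes a point of its support. So the block containing this support is the whole set. A transitive group generated by $3$-cycles is alternating.

Lift each of these cycles to an element $s\in G_d$ generating a pro-$\nu$ subgroup. The lifts generate $G_d$ topologically, so $G_d$ is finitely generated. Given a prime $\ell$, choose $\nu\ne\ell$. A cocycle of $G_d$ with values in the permutation module $\IF_\ell^d$ restricts to a coboundary on each pro-$\nu$ subgroup. So its value at $s$ lies in $(s-1)\IF_\ell^d$, a space of dimension $\nu-1$. Hence the space of cocycles has dimension at most $d-1$. The coboundaries already have this dimension, so
\begin{equation}\label{e:cocycles}
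\dim Z^1(G_d,\IF_\ell^d)=d-1.
\end{equation}

Let $G$ be the completion of the free product of the groups $G_d$, $d\in J$, with respect to the finite quotients that are continuous on every factor. A homomorphism from $G$ to a finite group is the same thing as a family of homomorphisms from the groups $G_d$. So $G$ is projective and satisfies (2). It satisfies (1) as well, since only finitely many of the finitely generated groups $G_d$ act nontrivially on a set of a given finite size.

Let $H$ be open and $\Omega=G/H$. Cocycles correspond to homomorphisms into a semidirect product, so $Z^1(G,\IF_\ell^\Omega)=\prod_dZ^1(G_d,\IF_\ell^\Omega)$. By Shapiro's lemma,
\begin{equation}\label{e:rank}
r_\ell(H)=\dim H^1(G,\IF_\ell^\Omega)=\sum_{d\in J}\dim Z^1(G_d,\IF_\ell^\Omega)-(|\Omega|-1).
\end{equation}
The terms with $d>|\Omega|$ vanish, so $r_\ell(H)$ is finite. Take any $d\in J$ with $d>|\Omega|$, and form $\Omega'$ by adding $d-1$ new points to $\Omega$. Let $G_d$ act through $\Alt_d$ on the new points together with one old point, fixing the remaining points. Let the other factors act on $\Omega$ as before and fix the new points. This defines a transitive action of $G$; let $H'$ be a point stabilizer. On passing from $\Omega$ to $\Omega'$, the term of \eqref{e:rank} with index $d$ grows by $d-1$, according to \eqref{e:cocycles}. The other terms of the sum do not change, because $\Hom(G_{d'},\IF_\ell)=0$ for all $d'\in J$. Since $|\Omega'|=|\Omega|+d-1$, we get $r_\ell(H')=r_\ell(H)$.
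\end{proof}

For every $d\in J$ fix a Galois extension $E_d/\IQ$ with group $\Alt_d$.

\begin{lemma}\label{l:big}
There are radically closed fields $F_t$, $t\in J$, each having only countably many finite extensions in its algebraic closure, such that
\begin{enumerate}
\item $E_d$ embeds in $F_t$ if and only if $d\ne t$;
\item Lemma~\ref{l:dirichlet} holds for $F=F_t$ with the stronger conclusion $q_i(\beta)\in c_iD(k)$;
\item for any $s,t\in J$ and any finite extension $k/F_s$, there are finite extensions $k'/F_t$ of arbitrarily large degree with $\Lambda(k')\cong\Lambda(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_t$ be the compositum of the fields $E_d$, $d\ne t$. The groups $\Alt_d$ are simple and pairwise non-isomorphic, so $\Gal(E_tC_t/C_t)\cong\Alt_t$. By Theorem~\ref{LvdD} and Lemma~\ref{l:group}, there is a PAC field $F\supseteq C_t$ which does not contain $E_t$ and has absolute Galois group $G$. Let $F_t=F^*$ be an ultrapower as in Theorem~\ref{Los}. It is PAC and satisfies (1).

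By Lemma~\ref{l:group}(1), all polynomials over $F$ of a given degree split in one finite Galois extension $F'$. This is a first-order statement with parameters in $F$, so all polynomials of that degree over $F^*$ split in $F'F^*$. As $F$ is algebraically closed in $F^*$, the absolute Galois group of $F_t$ is again $G$. Hence $F_t$ has countably many finite extensions. It has no proper abelian extension, so it is radically closed.

In Lemma~\ref{l:dirichlet}, the coordinates of the elements $\beta$ that work for a given $m$ form a nonempty definable set. These sets have the finite intersection property, and Theorem~\ref{Los} gives (2).

Let $k/F_t$ be finite and correspond to the open subgroup $H$ of $G$. The natural map $\Lambda(k)\to\varprojlim_m k^\times/(k^\times)^m$ is injective by the definition of $D(k)$, and surjective by Theorem~\ref{Los}. Thus $\Lambda(k)$, written additively, equals $\varprojlim_m\Lambda(k)/m\Lambda(k)$. It is torsion-free, and $\dim\Lambda(k)/\ell\Lambda(k)=r_\ell(H)$ by Kummer theory. Therefore
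$$\Lambda(k)\cong\prod_\ell\IZ_\ell^{\,r_\ell(H)},$$
and (3) follows from Lemma~\ref{l:group}(3).
\end{proof}

It remains to pass to countable subfields.

\begin{lemma}\label{l:small}
There are a class $\C$ and $\C$-rich subfields $K_t\subseteq F_t$, $t\in J$, such that each $K_t$ is algebraically closed in $F_t$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the countable collection of all finite extensions of the fields $F_t$, taken in fixed algebraic closures. For each $k\in\mathcal E$ choose a primitive element $\vartheta_k$ over the corresponding $F_t$. Whenever $\Lambda(k)\cong\Lambda(k')$, choose an isomorphism $\iota_{k,k'}:\Lambda(k)\to\Lambda(k')$, in such a way that $\iota_{k',k}=\iota_{k,k'}^{-1}$. For subfields $K_t\subseteq F_t$ and an extension $k\in\mathcal E$ of $F_t$, write $k_\circ=K_t(\vartheta_k)$. We require the following.
\begin{itemize}
\item[(a)] $K_t$ is algebraically closed in $F_t$ and contains the coefficients of the minimal polynomials of the $\vartheta_k$ over $F_t$.
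\item[(b)] $\iota_{k,k'}$ maps the image of $k_\circ^\times$ in $\Lambda(k)$ into the image of $(k'_\circ)^\times$ in $\Lambda(k')$.
\item[(c)] If in Lemma~\ref{l:big}(2) we have $q_i,f\in K_t[X]$ and $c_i\in k_\circ$, then $\beta$ can be found in $k_\circ$.
\end{itemize}
For countable subfields $K_t$ these requirements have countably many instances. Each instance is met by adjoining finitely many elements of some $F_t$; in (b) and (c) these are the coordinates of a suitable element in the basis of powers of the primitive element. Repeating this $\omega$ times, we obtain countable fields $K_t$ satisfying (a)--(c).

By (a), the field $K_t$ is radically closed and the extension $F_t/K_t$ is regular. Hence irreducible polynomials over $K_t$ stay irreducible over $F_t$, and $[EF_t:F_t]=[E:K_t]$ for every finite extension $E/K_t$. If $E\subseteq k$, this equality applied to $Ek_\circ$ shows that $E\subseteq k_\circ$. So $k_\circ$ is algebraically closed in $k$, and every finite extension $E$ of $K_t$ equals $k_\circ$ for $k=EF_t$. It follows that $D(k_\circ)=D(k)\cap k_\circ$, and that $\Lambda(k_\circ)$ is the image of $k_\circ^\times$ in $\Lambda(k)$. By (b), each $\iota_{k,k'}$ restricts to an isomorphism $\Lambda(k_\circ)\to\Lambda(k'_\circ)$.

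Put $\C=\{\Lambda(k_\circ):k\in\mathcal E\}$. Then (R1) holds for every $K_t$. To check (R2), take $q_i,f\in K_t[X]$, $N\ge1$ and $\lambda_i\in\Lambda(k_\circ)\in\C$. By Lemma~\ref{l:big}(3), there is an extension $k'/F_t$ of degree at least $N\sum_i\deg q_i+6$ with $\Lambda(k')\cong\Lambda(k)$. Choose $c_i\in k'_\circ$ representing $\iota_{k,k'}(\lambda_i)$, and let $\beta\in k'_\circ$ be given by (c). Then $k'_\circ=K_t(\beta)$, and the minimal polynomial $q$ of $\beta$ over $K_t$ is also its minimal polynomial over $F_t$. So $q\equiv f\bmod(q_1\cdots q_n)^N$ and $[q_i(\beta)]=\iota_{k,k'}(\lambda_i)$, as required.
\end{proof}

Now Theorem~\ref{t:no} follows. The field $E_d$ embeds in $K_t$ if and only if $d\ne t$, so the fields $K_t$ are pairwise non-isomorphic. Each $K_t^\times$ is a countable divisible group of infinite rank with torsion subgroup $\IQ/\IZ$, so these groups are isomorphic. By Lemma~\ref{l:bf}, every isomorphism $K_s^\times\to K_t^\times$ extends to a homeomorphism $\IG(K_s[X])\to\IG(K_t[X])$.\qed

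\end{document}
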